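# Parallel Left-to-Right is a 2-approximation: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parallel Left-to-Right (PLTR) is a greedy algorithm for minimum-energy deadline scheduling on parallel processors that can be powered down. Bidlingmaier proved that it uses energy at most $2\,\mathrm{OPT}+P$, where $P$ is the total processing volume. We give a short, self-contained proof consisting of two lemmas and a telescoping sum. The proof also removes the additive term: the unchanged algorithm uses energy at most $2\,\mathrm{OPT}$. The factor 2 is tight.

## 1. Introduction

**The problem.** There are $m$ processors, $n$ jobs, and time slots $T=\{0,\dots,d\}$. All intervals below are intervals of integers. Job $j$ has a window $W_j=[r_j,d_j]\subseteq T$ and an integer volume $p_j\ge1$. Let $P=\sum_j p_j$.

A *schedule* chooses for each job a set $X_j\subseteq W_j$ of $p_j$ slots in which it runs, so that the *load* $|\{j:t\in X_j\}|$ is at most $m$ in every slot $t$. We assume that a schedule exists. Preemption and migration are free, but the jobs of a slot must be placed on distinct processors that are on.

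All processors are off outside $T$. A processor pays $1$ for each slot in which it is on, and $q\ge0$ each time it is switched on. We write $\mathrm{OPT}$ for the minimum total energy and $\mathrm{ALG}$ for the energy used by PLTR, which is defined in Section 2.

**Previous results.** For one processor, Irani, Shukla and Gupta [6] showed that the greedy Left-to-Right algorithm is a 2-approximation, and Baptiste, Chrobak and Dürr [3] gave an exact polynomial-time algorithm.

For $m$ processors, Antoniadis, Garg, Kumar and Kumar [1] obtained the ratio $3+\varepsilon$ by LP rounding. Antoniadis, Kumar and Kumar [2] improved this to $2+\varepsilon$, or $2$ in pseudo-polynomial time, and also gave a combinatorial 6-approximation. Bidlingmaier [4] introduced PLTR and proved
$$\mathrm{ALG}\le 2\,\mathrm{OPT}+P,$$
which makes it a combinatorial 3-approximation. He recently showed that the problem is NP-hard [5]. That paper still lists $2+\varepsilon$ and $2\,\mathrm{OPT}+P$ as the known guarantees, and we know of no analysis of PLTR other than [4].

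**Our result.**

> **Theorem.** Fix an optimal solution, and let $N$ be the number of maximal time intervals in which it has at least one processor on. Then
> $$\mathrm{ALG}\;\le\;\mathrm{OPT}+P+qN\;\le\;2\,\mathrm{OPT}.$$

Both the proof and the bound are new.

* The proof in [4] uses a cut characterization of feasibility and a nested family of critical sets of maximum density. It then augments the schedule and recursively realigns it, maintaining three invariants through a four-case induction. Our proof needs none of these steps and relies on no outside result.
* The bound implies that of [4]. To our knowledge, it is the first ratio of exactly 2 in polynomial time for this problem.

For completeness, Section 4 shows that the factor 2 is tight and gives a short proof of the running time stated in [4].

**Idea and credits.** Let $v(t)$ be the load of PLTR, and let $y(t)$ be the number of processors that are on in the optimal solution. We bound $\mathrm{ALG}$ by the cost of a function $w$ that stays between $v$ and $v+y$ and moves only when it must. Its on-time exceeds that of the optimum by at most $P$, so it remains to count its wake-ups. We do this with a potential that records how many running jobs are ahead of the optimal schedule.

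Our reachable sets play the role of the tight sets of [4]. The observation that a job running in such a set fills the rest of its window also comes from [4]. Moving lazily between two bounds is a familiar device, used for example in the lazy capacity provisioning of Lin, Wierman, Andrew and Thereska [7].

## 2. The algorithm and its cost

PLTR places the jobs of each slot on the lowest-numbered processors. Accordingly, call the *cell* $(k,t)$ *busy* in a schedule if the load at $t$ is at least $k$, and *idle* otherwise. The cells $(k,-1)$ are idle.

> **PLTR.** For $k=m,\dots,1$, and for each $k$ for $t=0,\dots,d$: give cell $(k,t)$ the same state as $(k,t-1)$ if some schedule agrees with this choice and with all earlier choices. Otherwise *switch*, that is, give it the opposite state.

This is Algorithm 1 of [4] written one slot at a time. Its calls `keepidle` and `keepbusy` each fix a maximal run of equal states.

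At every step, some schedule agrees with all choices made so far. PLTR outputs such a schedule $X=(X_j)$ at the end. We write $v$ for its load, and "$j$ runs at $t$" always means $t\in X_j$. We use only the following immediate consequence of the definition.

> **(G)** If a schedule has a load different from $v$, then PLTR did not switch at the first cell, in the order above, in which that schedule differs from $X$.

Each processor is then powered in the cheapest way that covers its busy slots. It is off before its first busy slot, after its last, and in idle gaps longer than $q$.

For a function $g:\mathbb Z\to\mathbb Z_{\ge0}$ that vanishes outside $T$, put
$$|g|=\sum_t g(t),\qquad \operatorname{up}(g)=\sum_t\bigl(g(t)-g(t-1)\bigr)^+,$$
where $x^+=\max(x,0)$. We say that $g$ *increases at $t$* if $g(t)>g(t-1)$, and *decreases at $t$* if $g(t)<g(t-1)$.

If $w\ge v$ is such a function, one way to cover the busy slots is to keep processor $k$ on exactly when $w(t)\ge k$. Hence
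$$\mathrm{ALG}\le |w|+q\operatorname{up}(w)\qquad\text{whenever } w\ge v. \tag{1}$$

Let $Y=(Y_j)$ be the schedule of the fixed optimal solution, and let $y(t)$ be the number of processors it has on at $t$. It wakes processors at least $\operatorname{up}(y)\ge N$ times, so
$$\mathrm{OPT}\ge |y|+q\operatorname{up}(y)\ge P+qN. \tag{2}$$
Note that $N$ is also the number of slots $u$ with $y(u-1)>0=y(u)$.

## 3. The proof

Draw an arc from slot $s$ to slot $s'$ if some job $j$ has $s\in X_j$ and $s'\in W_j\setminus X_j$. For $t\in T$, let $R(t)\subseteq T$ be the set of slots reachable from $t$, including $t$ itself. By definition,
$$\text{a job that runs somewhere in } R(t) \text{ runs in every slot of its window outside } R(t). \tag{3}$$

**Lemma 1.** *Suppose that $v$ increases at $t$, and that $s\in R(t)$ has $v(s)<v(t)$. Then $s<t$ and $v(s-1)\le v(s)=v(t)-1$.*

*Proof.* Let $k=v(t)$. Take a simple path from $t$ to $s$, and move one unit of the corresponding job along each arc. Each job gives up distinct slots and receives equally many distinct unused slots of its window. The load drops by one at $t$, grows to $v(s)+1\le m$ at $s$, and is unchanged elsewhere. So we obtain a schedule that differs from $X$ in exactly two cells, $(k,t)$ and $(v(s)+1,s)$.

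PLTR switched at $(k,t)$. By (G), the cell $(v(s)+1,s)$ therefore comes earlier, and PLTR did not switch there. Since $v(s)+1\le k$, coming earlier means that $v(s)+1=k$ and $s<t$. Not switching means that $(k,s-1)$ is idle, like $(k,s)$. Thus $v(s-1)\le k-1$. ∎

Define the *lead* of job $j$ at slot $u$ by
$$L_j(u)=|X_j\cap[0,u]|-|Y_j\cap[0,u]|.$$
It is zero for $u\notin W_j$. Let $a(u)$ be the number of jobs that run at $u$ and have positive lead at $u$. Our potential is
$$\Phi(u)=a(u)+\sum_{s\le u}\bigl(y(s)-y(s-1)\bigr)^+ .$$
It satisfies $\Phi(-1)=0$ and $\Phi(d+1)=\operatorname{up}(y)$.

**Lemma 2.** *Suppose that $v$ increases at $t$, and that $u<t<u'$ with $u,u'\notin R(t)$. Then*
$$v(t)-v(u)-y(u)\le\Phi(u')-\Phi(u).$$

*Proof.* Let $Q=R(t)\cap(u,u']$. Discard the jobs that run at $u$ with $L_j(u)\le0$, and the jobs that run at $u'$ with $L_j(u')>0$. The number of discarded jobs is at most
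$$b=v(u)-a(u)+a(u').$$

We claim that every remaining job $j$ satisfies $|X_j\cap Q|\le|Y_j\cap Q|$. We may assume that $j$ runs somewhere in $Q$, so that (3) applies. At each of $u$ and $u'$, either $j$ runs, or the slot lies outside $W_j$ and the lead is zero. As $j$ was not discarded, $L_j(u)\ge0\ge L_j(u')$. Thus $X_j$ has at most as many slots in $(u,u']$ as $Y_j$. By (3), it has at least as many slots in $(u,u']\setminus Q$ as $Y_j$. Subtracting proves the claim.

A discarded job runs in at most $|Q|$ slots of $Q$. By Lemma 1, we have $v\ge v(t)-1$ on $Q$, with strict inequality at $t\in Q$. Therefore
$$\sum_{s\in Q}y(s)\;\ge\;\sum_j|Y_j\cap Q|\;\ge\;\sum_{s\in Q}v(s)-b|Q|\;>\;\bigl(v(t)-1-b\bigr)|Q|.$$
So some $s\in Q$ has $y(s)\ge v(t)-b$. The increases of $y$ in $(u,u']$ then total at least $v(t)-b-y(u)$. Adding $a(u')-a(u)=b-v(u)$ gives the lemma. ∎

**Proof of the Theorem.** Put $w(t)=0$ for $t<0$. For $t\ge0$, let $w(t)$ be the point of $[v(t),\,v(t)+y(t)]$ nearest to $w(t-1)$. Then $w\ge v$ and $|w|\le P+|y|$. By (1) and (2), it suffices to prove
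$$\operatorname{up}(w)\le\operatorname{up}(y)+N. \tag{4}$$

The definition of $w$ gives two facts.

* If $w$ increases at $t$, then $w(t)=v(t)$. Since $v(t-1)\le w(t-1)$, the load $v$ also increases at $t$.
* If $w$ decreases at $u$, then $w(u)=v(u)+y(u)$.

Divide the increases of $w$ into *climbs*, that is, maximal groups not interrupted by a decrease. Number the climbs $1,\dots,r$ from left to right. Let $t_i$ be the slot of the last increase in climb $i$. For $2\le i\le r$, let $u_i$ be the slot of the last decrease before climb $i$. Set $u_1=-1$ and $u_{r+1}=d+1$. Then
$$u_1<t_1<u_2<\dots<t_r<u_{r+1},\qquad w(u_{i+1})<w(t_i),$$
and $\operatorname{up}(w)$ is the sum of the heights
$$c_i=w(t_i)-w(u_i)=v(t_i)-v(u_i)-y(u_i)\ge1 .$$
Call climb $i$ *exceptional* if $u_i\in R(t_i)$, and *ordinary* otherwise. Climb 1 is ordinary because $-1\notin T$.

*Exceptional climbs have total height at most $N$.* Let climb $i$ be exceptional. Since $v(u_i)<v(t_i)$, Lemma 1 gives $v(u_i-1)\le v(u_i)=v(t_i)-1$. Hence $c_i=1-y(u_i)$, which forces $c_i=1$ and $y(u_i)=0$. As $w$ decreases at $u_i$,
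$$v(u_i-1)+y(u_i-1)\;\ge\; w(u_i-1)\;>\;w(u_i)=v(u_i)\;\ge\; v(u_i-1).$$
So $y(u_i-1)>0=y(u_i)$, and there are only $N$ such slots. We also record that an exceptional climb ends no higher than the previous climb:
$$w(t_i)=w(u_i)+1\le w(t_{i-1}). \tag{5}$$

*Ordinary climbs have total height at most $\operatorname{up}(y)$.* Let climb $i$ be ordinary. Let $\ell>i$ be the index of the next ordinary climb, or $\ell=r+1$ if there is none. Applying (5) to the climbs in between gives
$$v(u_\ell)\le w(u_\ell)<w(t_{\ell-1})\le w(t_i)=v(t_i).$$
Since $u_\ell>t_i$, Lemma 1 shows that $u_\ell\notin R(t_i)$. Lemma 2 now gives
$$c_i\le\Phi(u_\ell)-\Phi(u_i).$$
Summed over the ordinary climbs, these bounds telescope to $\Phi(d+1)-\Phi(-1)=\operatorname{up}(y)$.

This proves (4), and with it the Theorem. ∎

## 4. Tightness and running time

Nothing in this section is needed for the Theorem.

**Tightness.** Let $q$ be a positive integer, and take two unit jobs with windows $\{0\}$ and $[2,q+2]$. For every $m$, PLTR runs them at slots $0$ and $q+2$ and pays $2q+2$. Keeping one processor on during $[0,2]$ costs only $q+3$. The ratio tends to 2 as $q\to\infty$.

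**Running time.** Let $f$ be the time needed to set up and solve an integral maximum-flow problem on $O(n)$ nodes. We reprove the bound $O(nf\log d)$ of [4], for $d\ge2$. The implementation is the one in [4], but Lemma 1 shortens the count of busy intervals.

*There are at most $n$ maximal busy runs over all processors.* Their number is $\operatorname{up}(v)$, which equals the total decrease of $v$. Consider a maximal group of decreases of $v$ not interrupted by an increase. Let $u$ be the slot of its last decrease, and let $t$ be the slot of the last increase before it.

By Lemma 1, $u\notin R(t)$. By (3), every job running at $t$ either runs at $u$ or has its deadline in $[t,u)$. So the group's total decrease $v(t)-v(u)$ is at most the number of jobs with a deadline in $[t,u)$. These intervals are disjoint for different groups, and hence $\operatorname{up}(v)\le n$.

Processors numbered above $n$ are always idle and can be skipped. The others have at most $3n$ maximal busy or idle runs in total. Binary search finds the end of each run with $O(\log d)$ feasibility tests.

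*Each test is one flow computation.* A test asks for a schedule whose load lies between given lower and upper bounds, which change at only $O(n)$ slots. Cut $T$ at these changes and at the window boundaries. This gives $O(n)$ intervals $I$, each with constant bounds $\lambda_I$ and $\mu_I$. Build a network with one node per job, one node per interval, a source, a sink, and an extra node $\gamma$:

| Arc | Capacity |
|---|---|
| source $\to j$ | $p_j$ |
| $j\to I$, for $I\subseteq W_j$ | $\lvert I\rvert$ |
| $I\to$ sink | $\lambda_I\lvert I\rvert$ |
| $I\to\gamma$ | $(\mu_I-\lambda_I)\lvert I\rvert$ |
| $\gamma\to$ sink | $P-\sum_I\lambda_I\lvert I\rvert$ |

If a capacity is negative, the test fails. Otherwise, a schedule that obeys the bounds gives a flow of value $P$.

Conversely, an integral flow of value $P$ saturates all arcs at the source and the sink. Each interval $I$ therefore receives between $\lambda_I|I|$ and $\mu_I|I|$ units. List these units job by job and deal them cyclically to the slots of $I$, as in McNaughton's wrap-around rule [8]. No job receives a slot twice, because it has at most $|I|$ units. The loads in $I$ differ by at most one, so they lie in $[\lambda_I,\mu_I]$.

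The same rule writes down the final schedule as $O(n^2)$ contiguous pieces. The total time is $O(nf\log d)$.
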